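# Consistent Digital Segments in Three Dimensions with Polylogarithmic Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of *consistent digital segments* (CDS) joins every two points of $\mathbb Z^d$ by a grid path, subject to discrete versions of the Euclidean axioms. In the plane, paths of length $n$ can stay within distance $O(\log n)$ of the Euclidean segments. For $d\ge3$ all previously known systems have linear error, and Chiu and Korman proved that this is unavoidable for the natural extension of the planar construction.

We construct a CDS in $\mathbb Z^3$ with error $O(\log^2 n\,(\log\log n)^2)$. We also show that every CDS in $\mathbb Z^d$ has error $\Omega(\log n)$, which improves the previous bound $\Omega(\log^{1/(d-1)}n)$.

## 1 Introduction

Two Euclidean segments intersect in a connected set, and every segment can be prolonged. Rounding segments to a grid destroys the first property. It is natural to ask for grid paths that keep both properties and still look straight.

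In the plane this is well understood. Luby [9], Chun et al. [6] and Christ et al. [5] showed that the best possible deviation from straightness is $\Theta(\log n)$. In three dimensions it has been open whether any sublinear deviation is possible [1, 2, 5].

We show that it is, and determine the optimum in $\mathbb Z^3$ up to a factor $\log n\,(\log\log n)^2$. We do not close this gap, and for $d\ge4$ we improve only the lower bound.

## 2 Preliminaries

**Definition 1.** A *CDS* in $\mathbb Z^d$ assigns a set $R(p,q)$ to all $p,q\in\mathbb Z^d$ so that the following axioms hold.

- **(S1)** $R(p,q)$ is a path from $p$ to $q$ with steps $\pm e_i$.
- **(S2)** $R(p,q)=R(q,p)$.
- **(S3)** If $r\in R(p,q)$, then $R(p,r)\subseteq R(p,q)$.
- **(S4)** There is an $r$ with $R(p,q)\subsetneq R(p,r)$.
- **(S5)** If $p_i=q_i$, then the $i$-th coordinate is constant on $R(p,q)$.

It follows that subpaths of segments are segments, and that every coordinate is monotone along a segment.

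**Definition 2.** The *error* $E(n)$ of a CDS is the supremum of the Hausdorff distance between $R(p,q)$ and $\overline{pq}$ over all $p,q$ with $\|p-q\|_1\le n$.

### 2.1 Previous work

The planar construction [5, 9] fixes a total order on the diagonals of the grid. A segment makes its horizontal steps on the smallest of the diagonals that it crosses. The van der Corput order gives error $O(\log n)$. This is optimal, by an argument of Håstad (see [9]) and of Chun et al. [6]. Chowdhury and Gibson [3, 4] characterized planar systems and showed how to complete partial ones.

For $d\ge3$, logarithmic error is attainable for the segments leaving one point [6], and consistent systems are easy to build for a single slope [5]. The difficulty is that different orthants must agree on their common faces. Chiu and Korman determined when a single total order achieves this.

**Theorem 3** ([1], rephrased). *For $d\ge3$, the total order construction of an order $\theta$ is a CDS if and only if $\theta=\theta+2$ and $\theta=-(\theta+1)^{-1}$. All these systems have $E(n)=\Theta(n)$.*

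Here $\theta+c$ is the shifted order, $\theta^{-1}$ is the reversed order, and $-\theta$ is the image of $\theta$ under $k\mapsto-k$.

The planar lower bound does not transfer directly, because a segment lying in a coordinate plane may have all its prolongations outside that plane. Without (S4), planar rays can even have constant error [2, 7]. The best previous lower bound, which holds already for rays, is the following.

**Theorem 4** (Chiu, Korman, Suderland and Tokuyama [2]). *Every CDS in $\mathbb Z^d$ has error $\Omega(\log^{1/(d-1)}n)$.*

**Other definitions.** Put $\Delta(n)=\log^2n\,(\log\log n)^2$, where logarithms smaller than 1 are read as 1. We write $2^l\,\|\,k$ if $2^l$ is the largest power of two dividing $k$. A *down-set* of an order contains everything below each of its elements. A set of positions in a sequence is *$D$-balanced with density $\alpha$* if, for every $\ell$, any $\ell$ consecutive positions contain $\alpha\ell\pm D$ of its elements.

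Let $B=2^\beta$ be a large constant, fixed in Section 4. A total order on $\mathbb Z$ is *periodic* if for every $m\ge0$ it is divided into $2^m$ intervals, the *classes of depth $m$*, with two properties. Each class of depth $m$ is a union of $B$ residue classes modulo $2^mB$, and it is also the union of two classes of depth $m+1$. If $\theta$ is periodic, so are $-\theta$ and $\theta^{-1}$.

**Observation 5.** *On $n$ consecutive integers, a down-set of a periodic order is $O(\log n)$-balanced, with density equal to its density in $\mathbb Z$.*

Indeed, let $m=\lceil\log_2n\rceil$. The down-set consists of at most $m+1$ classes and a part of one class of depth $m$, and every class is $B$-balanced.

Let $k_0,k_1,\dots$ be the binary digits of $k\in\mathbb Z$, using the 2-adic expansion when $k<0$. The *van der Corput order* $\gamma$ compares these digit sequences lexicographically. It is periodic. The function $g(k)=\sum_l k_l2^{-l-1}$ is nondecreasing along $\gamma$ and has two properties.

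- **(G1)** If $2^l\,\|\,k$, then $g(k)\in[2^{-l-1},2^{-l}]$.
- **(G2)** On any $\ell$ consecutive integers, $g$ takes a value in every closed subinterval of $[0,1]$ of length $4/\ell$.

For (G2), note that the integers cover all residues modulo a power of two larger than $\ell/2$.

We also use two classical results. Let $\omega=(\sqrt5-1)/2$, and let $\{x\}$ denote the fractional part.

- **(K)** For every interval $I\subseteq[0,1)$, any $\ell$ consecutive integers $x$ include $\ell|I|+O(\log \ell)$ with $\{x\omega\}\in I$ [8, Chapter 2].
- **(Sch)** For all $x_1,\dots,x_m\in[0,1]$ there are $l\le m$ and $\alpha\in[0,1]$ such that the number of $x_1,\dots,x_l$ below $\alpha$ differs from $\alpha l$ by $\Omega(\log m)$ [10].

### 2.2 Paper organization

Our main result is the following.

**Theorem 6 (Upper bound).** *There is a CDS in $\mathbb Z^3$ with $E(n)=O(\log^2n\,(\log\log n)^2)$.*

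To escape Theorem 3, we let each part of a coordinate plane take its order from only one of the two adjacent octants. The other octant must then change from this foreign order to its own as the direction of a segment varies. Section 3 reduces Theorem 6 to one such transition, and Section 4 constructs the transition.

Section 5 proves a lower bound in all dimensions.

**Theorem 7 (Lower bound).** *For each fixed $d\ge2$, every CDS in $\mathbb Z^d$ has $E(n)=\Omega(\log n)$.*

The proofs of three lemmas are in the Appendix.

## 3 Gluing octants to obtain a CDS

### 3.1 A two dimensional problem

We call a pair $(k,y)\in\mathbb Z^2$ a *slot*. Consider a finite sequence of slots $(k,y_k)$ with consecutive values of $k$ and with $y_k-y_{k-1}\in\{0,1\}$. The *junction* $k$ lies between the slots numbered $k-1$ and $k$. It is *raised* if $y_k-y_{k-1}=1$, and *flat* otherwise.

The sequence is a *track* if its raised junctions form a down-set of $\gamma$ among all its junctions. Contiguous parts of tracks are tracks, and two slots are the ends of at most one track.

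**Proposition 8.** *There is a periodic order $\rho$ with the following property. For every periodic order $\theta$, the slots of each track can be totally ordered so that:*

1. *the order on a track restricts to the order on each of its subtracks;*
2. *if all junctions are flat, slots are ordered by comparing $k-y$ in $\theta$;*
3. *if all junctions are raised, slots are ordered by comparing $k$ in $\rho$;*
4. *on a track with $n$ slots, every down-set is $O(\Delta(n))$-balanced.*

### 3.2 Assigning orders to the coordinate planes

We sort the six steps by the axis-order of [1]:
$$e_1<e_2<e_3<-e_3<-e_2<-e_1 .$$
A *slope* $\mathsf t\in\{\pm1\}^3$ is the sum of three steps $a<b<c$.

A step leaving $x$ is *even* or *odd* according to the parity of $x_1+x_2+x_3$. Its *index* for the slope $\mathsf t$ is $k=\lceil \mathsf t\cdot x/2\rceil$. Along a path with steps in $\{a,b,c\}$, the even steps have consecutive indices, and so do the odd steps. The odd step of index $k$ directly precedes the even step of index $k$. Reversing the path and negating $\mathsf t$ swaps the parities and negates the indices.

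Let $v,w$ be steps on different axes. The steps *active for $(v,w)$* are the even ones if $w<v$, and the odd ones if $w>v$. A path has *type $(v,w)$* if it uses only $v$ and $w$, and all its $w$-steps are active.

Two slopes contain both $v$ and $w$, and we make one of them the *owner* of the type. Suppose that $v$ is the step of $\mathsf t$ on axis $i$, and read axes modulo 3. Then $\mathsf t$ owns the type $(v,w)$ with $w$ on axis $i+1$ if $t_{i+1}t_{i+2}=1$. Otherwise it owns the one with $w$ on axis $i+2$. Thus:

- every type has exactly one owner;
- for each of its steps $v$, a slope owns exactly one of its two types $(v,\cdot)$;
- $\mathsf t$ owns $(v,w)$ if and only if $-\mathsf t$ owns $(-v,-w)$.

Call $\mathsf t=a+b+c$ *principal* if it owns $(b,c)$. Exactly one of $\mathsf t$ and $-\mathsf t$ is principal. A principal slope gives orders to the three types that it owns, as follows.

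| type, if owned | $(b,c)$ | $(a,c)$ | $(a,b)$ | $(c,a)$ | $(c,b)$ |
|---|---|---|---|---|---|
| order $\theta_{v,w}$ | $\gamma$ | $\gamma$ | $\gamma^{-1}$ | $\rho$ | $\rho^{-1}$ |

Set $\theta_{-v,-w}=-\theta_{v,w}$. Every type now has a periodic order.

A path of type $(v,w)$ is *standard* if its $w$-steps form a down-set of $\theta_{v,w}$ among its active steps, where steps are identified with their indices for the owner. A standard path of a given type is determined by its endpoints, and its reverse is standard.

### 3.3 Admissible paths

Let $\mathsf t=a+b+c$ be principal. A path with steps in $\{a,b,c\}$ is *admissible* if it obeys one of three rules, named after $a$, $b$ and $c$. Below, $k$ is the index of a step for $\mathsf t$, and $x$ is its starting point.

**Rule $v$, for $v\in\{a,c\}$.** Let $(v,w)$ be the type owned by $\mathsf t$, and let $(v,w')$ be the other one. The two types have the same active steps.

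- Every inactive step is $v$.
- The $w$-steps form a down-set of $\theta_{v,w}$ among the active steps, identified with $k$.
- The $w'$-steps form a down-set of $\theta_{v,w'}$ among the remaining active steps, identified with $k-w\cdot x$.

The number $k-w\cdot x$ is the index for the slope $\mathsf t-2w$, which owns $(v,w')$. It takes consecutive values on the remaining active steps, because it increases after each of them and is unchanged after a $w$-step.

**Rule $b$.** Even steps are $a$ or $b$, and odd steps are $b$ or $c$.

- The $c$-steps form a down-set of $\gamma$ among the odd steps. Hence the pairs $(k,\,c\cdot x)$ of the even steps form a track.
- The $a$-steps form a down-set of the order that Proposition 8 gives to this track for $\theta=\theta_{b,a}$.

The admissible paths of slope $-\mathsf t$ are the reverses of those of slope $\mathsf t$.

**Lemma 9.** *Subpaths of admissible paths are admissible, and every admissible path has an admissible extension at either end. For all $p,q\in\mathbb Z^3$ there is exactly one admissible path from $p$ to $q$.*

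*Proof.* A down-set restricts to a down-set of any subset, and it extends to a down-set when one element is added. Together with Proposition 8(1), this gives the first sentence.

Fix a principal slope whose closed octant contains $q-p$. In an admissible path, no even step is larger than an odd step in the axis-order. This determines from $p$ and $q$ how many even steps and how many odd steps of each kind are used. These numbers fit at least one rule:

- Rule $c$, if all odd steps are $c$;
- Rule $a$, if all even steps are $a$;
- Rule $b$, if no even step is $c$ and no odd step is $a$.

Each rule that fits produces exactly one path. We check that two rules that fit produce the same path.

If Rules $a$ and $c$ fit, the path alternates between $a$ and $c$. If Rules $a$ and $b$ fit, both say that the $c$-steps form a down-set of $\gamma$. If Rules $b$ and $c$ fit, all junctions are raised, and by Proposition 8(3) both say that the $a$-steps form a down-set of $\rho$.

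It remains to compare different slopes. This is only necessary when $q-p$ has a zero coordinate, and it is trivial when it has two. If it has exactly one, the numbers above force a type $(v,w)$, independently of the slope.

For a principal slope, Rule $v$ then produces the standard path of that type. For $(b,a)$ this follows from Proposition 8(2), since $k-c\cdot x$ is the index for the owner $\mathsf t-2c$. For the other types it is immediate. By reversal, the nonprincipal slopes also produce the standard path. ∎

*Proof of Theorem 6.* Let $R(p,q)$ be the admissible path from $p$ to $q$. Admissible paths are monotone and closed under reversal, so Lemma 9 gives (S1)–(S5).

On a path of length $n$, each down-set in the rules is $O(\Delta(n))$-balanced in its sequence, by Observation 5 and Proposition 8(4). So the number of steps of each kind among the first $l$ steps is a linear function of $l$, up to $O(\Delta(n))$. The $l$-th point is therefore within $O(\Delta(n))$ of $p+(l/n)(q-p)$. ∎

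## 4 Changing the order along tracks

We now prove Proposition 8. We cannot simply order every track by $k-y$. Each raised junction repeats a value of $k-y$, and the repetitions spoil the balance.

A track has *time* $\tau$ if $g\le\tau$ on its raised junctions and $g\ge\tau$ on its flat ones. Since $g(k)=0$ only for the first element of $\gamma$ and $g(k)=1$ only for the last, a track with junctions of both kinds has a time in $(0,1)$.

We will define a total preorder $\preceq_\tau$ on all slots for each $\tau\in(0,1)$, and use it on the tracks with time $\tau$. A junction $k$ *separates* $(k',y')$ and $(k'',y'')$ if $k'<k\le k''$. The *distance* between these slots is $k''-k'$, and we only consider pairs at positive distance.

Two slots may exchange their order as $\tau$ grows, provided that a separating junction is raised in the meantime. The reason is that they cannot lie on a common track both before and after. We change the preorder so slowly that this always happens. Ties are removed by the following lemma, which is similar in spirit to the completion result of [4].

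**Lemma 10.** *Suppose that some tracks carry one or more total preorders, and that no two slots are strictly ordered in opposite ways by two of them. Then all tracks can be totally ordered, compatibly with restriction, so that all the given strict inequalities hold.*

### 4.1 Slowly growing labels

By (G2), two slots at distance $\ell$ can exchange their order after being tied for time $4/\ell$. These times have a divergent sum over $\ell$. We therefore use labels that grow slightly more slowly than the position.

Let $r_i$ be the least power of 3 that is at least $C_0(i+4)\ln^2(i+4)$, where $C_0\ge1$ is a large constant. Then $r_{i+1}/r_i\in\{1,3\}$, and $\varepsilon=\sum_i1/r_i$ can be made as small as we like. Put $\Lambda_i=2^ir_i$. An *$i$-interval* is an interval $[j\Lambda_i,(j+1)\Lambda_i]$ with $j\in\mathbb Z$.

We define continuous functions $Z_i:\mathbb R\to\mathbb R$. Each $Z_i$ maps every $i$-interval linearly onto an interval $[z,z+1]$, and we call the integer $z$ its *label*.

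- On $[-\Lambda_i,\Lambda_i]$ we have $Z_i(x)=x/\Lambda_i$.
- If $r_{i+1}=r_i$, then $Z_i=2Z_{i+1}$.
- If $r_{i+1}=3r_i$, then on each $(i+1)$-interval $Z_i$ traverses the range of $2Z_{i+1}$ three times: in the same direction, back, and in the same direction again.

These conditions are compatible and determine all $Z_i$. Let $z_i(k)$ be the label of the $i$-interval containing $[k,k+1]$. The labels have three properties.

- **(Z1)** $|z_i(k)-z_i(k-1)|\le1$, and $z_{i+1}(k)=\lfloor z_i(k)/2\rfloor$.
- **(Z2)** If $|z_i(k)-z_i(k')|\ge2^{l+1}$, then $|k-k'|>\Lambda_{i+l}$.
- **(Z3)** If $\{z_i(k-1),z_i(k)\}=\{c-1,c\}$ and $2^l\,\|\,c$, then $2^{i+l}\,\|\,k$.

Property (Z1) is immediate. In (Z2), the labels $z_{i+l}$ differ by at least 2, so a whole $(i+l)$-interval lies in between. In (Z3), $z_{i+l}$ changes at $k$, so $k=j\Lambda_{i+l}$ and $Z_{i+l}(k)=c/2^l$ is odd. Since $Z_{i+l}(j\Lambda_{i+l})\equiv j\pmod 2$, the number $j$ is odd, and so is $r_{i+l}$.

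### 4.2 Phases

The time interval $(0,1)$ will be divided into *phases*. A phase consists of a closed interval called the *wait*, followed by a closed interval called the *move*. It comes with an ordered partition of the slots into *groups*, and with two real functions $f,f'$ on slots.

Slots in different groups are ordered as their groups are. Within a group they are ordered by
$$(1-s)f+sf'.$$
Here $s=s(\tau)$ is 0 during the wait, and is continuous and nondecreasing from 0 to 1 during the move.

Two slots of a group are *split* if they have the same $f$ but different $f'$. They are *swapped* if $f$ and $f'$ order them strictly in opposite ways. We require two properties.

- **(P1)** Every split pair is separated by a junction $k$ with $g(k)$ in the wait.
- **(P2)** Every swapped pair is separated by a junction $k$ such that $g(k)$ is in the move and the pair is tied at time $g(k)$.

**Lemma 11.** *There is an absolute constant $C_1$ with the following property. Suppose that, for some $i$, each of $f,f'$ takes values in $[0,16]$ of the form $(\text{integer})+\eta\omega$. Here $\eta$ is an integer within 3 of $\lambda z_i(k)$, and $\lambda$ depends only on the function. Suppose also that swapped pairs whose labels $z_i$ differ by at most 1 have distance at least $\ell_0\in(0,\infty]$. If the move is longer than $C_1(\varepsilon2^{-i}+1/\ell_0)$, then $s$ can be chosen so that (P2) holds.*

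*Proof.* Consider the swapped pairs with a given label difference $j$. Their differences in $f$ and in $f'$ take $O(1)$ values. So they are tied at only $O(1)$ values of $s$, all in $(0,1)$.

Give each of these values the weight $4/\ell$, where $\ell$ is the least distance of such a pair. By (Z2), the total weight over all $j$ is
$$O\Big(\frac1{\ell_0}+\sum_{l\ge0}\frac{2^l}{\Lambda_{i+l}}\Big)=O\Big(\frac1{\ell_0}+\frac{\varepsilon}{2^{i}}\Big).$$
For a suitable $C_1$, this is less than the length of the move by some $\kappa>0$.

Let $s(\cdot)$, with time measured from the start of the move, be the generalized inverse of the strictly increasing function
$$s\mapsto\kappa s+(\text{total weight of the values below }s).$$
It is continuous, and it rests at each value for a time equal to the weight of that value. Now (G2) gives (P2). ∎

### 4.3 Forgetting $\theta$

The first part of the schedule merges the classes of $\theta$, sixteen at a time. For $z\in\mathbb Z$ and $\delta\in\{0,\dots,15\}$, define
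$$X(z)=\Big\{\Big\lfloor\frac{z-8224}{2^{14}}\Big\rfloor\omega\Big\},\qquad X'(z)=\Big\{\Big\lfloor\frac{z-514}{2^{10}}\Big\rfloor\omega\Big\},\qquad W_\delta(z)=\max_{|z'-z|\le16\delta+8}X(z').$$
Say that a function *jumps at $c$* if it has different values at $c-1$ and $c$. Then:

- $X$ jumps only at $c\equiv8224\pmod{2^{14}}$, where $32\,\|\,c$;
- $W_\delta$ jumps only at $c\equiv8224\pm(16\delta+8)\pmod{2^{14}}$, where $8\,\|\,c$;
- $X'$ jumps only at $c\equiv514\pmod{2^{10}}$, where $2\,\|\,c$.

For each $\nu\ge1$, put $N=2^i=16^\nu B$. There are two phases for this $N$. In both, the group of $(k,y)$ is the class of $\theta$ of depth $4\nu-4$ that contains $k-y$. Let $\delta$ be the position, within this class, of the class of depth $4\nu$ that contains $k-y$. With $z=z_i(k)$, the phases are as follows.

| wait | move | $f$ | $f'$ |
|---|---|---|---|
| $[\frac1{16N},\frac1{8N}]$ | $[\frac1{8N},\frac1{4N}]$ | $\delta+X(z)$ | $W_\delta(z)$ |
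| $[\frac1{4N},\frac1{2N}]$ | $[\frac1{2N},\frac1N]$ | $W_\delta(z)$ | $X'(z)$ |

Since $8224=16\cdot514$, we have $X'(z_i(k))=X(z_{i-4}(k))$. Hence consecutive phases give the same preorder at their common endpoint. At time $1/(16B)$, slots are ordered by $X(z_\beta(k))$ alone.

**Lemma 12.** *If $C_0$ is large enough, these phases satisfy (P1) and can be made to satisfy (P2).*

*Proof.* A pair split in the first phase has a common $\delta$, and $W_\delta$ jumps between its labels. By (Z1) and (Z3), it is separated by a junction $k$ with $8N\,\|\,k$. Similarly, a pair split in the second phase is separated by a junction with $2N\,\|\,k$. So (G1) gives (P1).

Next we show that no pair with labels $z,z'$ satisfying $|z-z'|\le1$ is swapped. Consider the first phase.

- If the two slots have $\delta<\delta'$, then $f$ is smaller for the first. Also $W_\delta(z)\le W_{\delta'}(z')$, because one window contains the other.
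- If $\delta=\delta'$ and $X(z)\ne X(z')$, both windows meet the same two constant pieces of $X$. So $W_\delta(z)=W_\delta(z')$.

In the second phase, $X'(z)\ne X'(z')$ forces $z$ and $z'$ to be 513 and 514 modulo $2^{10}$. The jumps of $X$ are at 32 modulo $2^{10}$, and the windows have radius at most 248. So $f$ is the same for both slots.

Lemma 11 now applies with $\ell_0=\infty$, as soon as $C_1\varepsilon<1/8$. ∎

### 4.4 Building $\rho$

The second part of the schedule does not involve $y$. Let $u(k)=\lfloor k/B+1/2\rfloor$. The $B$ integers with a given value of $u$ form a *bundle*, with *center* $uB$. Define
$$Y_0(k)=X(z_\beta(k)),\qquad Y_m(k)=\big\{\lfloor Z_{\beta+m+1}(u(k)B)\rfloor\,\omega\big\}\quad(m\ge1).$$

There is one phase for each $m\ge0$. Its groups are the residues of $u(k)$ modulo $2^m$, ordered as in $\gamma$. Its functions are
$$f=Y_m,\qquad f'=u_m+Y_{m+1},$$
where $u_m$ is the binary digit of $u(k)$ with weight $2^m$.

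The move is $[1-3\cdot2^{-m-2},\,1-2^{-m-1}]$. The wait fills the time since the previous phase. It is $[1/(16B),1/4]$ for $m=0$, and it has length $2^{-m-2}$ for $m\ge1$. Again, consecutive phases agree at their common endpoint.

**Lemma 13.** *If $B$ is large enough, these phases satisfy (P1) and can be made to satisfy (P2).*

*Proof.* Since $f'$ is constant on bundles, a split or swapped pair lies in two different bundles. For $m\ge1$ its distance is therefore at least $2^{m-1}B$, and (G2) gives (P1) when $B\ge32$.

For $m=0$, the pair is separated by a junction $k\equiv B/2\pmod B$. This junction has $g(k)\in[1/B,2/B]$, which gives (P1). A swapped pair is also separated by a junction at which $Y_0$ changes. By (Z3) that junction is a multiple of $B$, so the pair has distance more than $B/2$.

For every $m$, Lemma 11 therefore applies with $i=\beta+m+1$ and $\ell_0=2^{m-1}B$. It needs a move of length $O(2^{-m}/B)$, with an absolute constant, and the available length is $2^{-m-2}$. ∎

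This completes the definition of $\preceq_\tau$. The order $\rho$ compares different bundles by comparing $u$ in $\gamma$, so it is periodic. Inside a bundle it is either increasing or decreasing, according to the following choice.

Consider slots $(k-1,y)$ and $(k,y+1)$ in the same bundle. They have the same value of $k-y$, so they always share their group and their $\delta$. Hence $\preceq_\tau$ can order them strictly only through a change at $k$ of one of the functions $X\circ z_i$ or $W_\delta\circ z_i$, where $2^i=N\in\{B,16B,16^2B,\dots\}$.

By (Z3), the first function changes only if $32N\,\|\,k$. The second changes only if $8N\,\|\,k$, and the labels at $k$ then determine $\delta$. So at most one of these functions changes at $k$, and only if $k$ is the center of the bundle.

We let $\rho$ order the bundle so that $k-1$ and $k$ compare as they do under that function, and increasingly if there is no such function. This choice does not depend on $\theta$, $y$ or $\tau$.

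### 4.5 Consistency and balance

**Lemma 14.** *Let $\tau<\tau'$, and suppose that $P\preceq_\tau Q$ and $Q\prec_{\tau'}P$. Then $P$ and $Q$ are separated by a junction $k$ with $g(k)<\tau'$. If $P\prec_\tau Q$, then $k$ can be chosen with $\tau<g(k)<\tau'$.*

*Proof.* Only finitely many phases meet $[\tau,\tau']$. By continuity, there is a last time $\sigma\in[\tau,\tau')$ with $P\preceq_\sigma Q$, and the pair is tied at $\sigma$.

In the phase in which this tie ends, the pair is split or swapped. By (P1) or (P2), some separating junction $k$ has $g(k)\le\sigma$, and the pair is tied throughout $[g(k),\sigma]$. Both claims follow. ∎

**Lemma 15.** *Consider a track with $n$ slots and time $\tau\in(0,1)$, and a slot $P_0$ on it. The sets $\{P:P\prec_\tau P_0\}$ and $\{P:P\preceq_\tau P_0\}$ are $O(\Delta(n))$-balanced on the track, with the same density.*

*Proof of Proposition 8.* Give each track the preorder $\preceq_\tau$ for each of its times $\tau\in(0,1)$. Give the all-flat and all-raised tracks, in addition, the orders prescribed by items 2 and 3.

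We check the hypothesis of Lemma 10. Suppose that two of these preorders order $P$ and $Q$ strictly in opposite ways. Both tracks contain the unique track with ends $P$ and $Q$. This track cannot be both all-flat and all-raised, so there are three cases.

*Two times $\tau<\tau'$.* Lemma 14 gives a separating junction with $\tau<g(k)<\tau'$. It would have to be both flat and raised.

*The order $\theta$ puts $P$ first, but $Q\prec_{\tau'}P$.* All separating junctions are flat, so they satisfy $g\ge\tau'>0$. In particular, 0 is not one of them. Thus $P$ and $Q$ have the same label $z_i$ for all large $i$, and so $P\preceq_{1/(16N)}Q$ for all large $N$. Lemma 14 gives a separating junction with $g<\tau'$, a contradiction.

*The order $\rho$ puts $P$ first, but $Q\prec_\tau P$.* All separating junctions are raised, so they satisfy $g\le\tau$. If $P$ and $Q$ lie in different bundles, then $P\prec_{\tau'}Q$ for $\tau'$ near 1. Lemma 14 then gives a separating junction with $g>\tau$, a contradiction.

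If they lie in the same bundle, they are tied from time $1/2$ on, so $\tau<1/2$. By (G1), no separating junction is odd. Hence $P$ and $Q$ are consecutive on the track, and $\rho$ was chosen to agree with $\preceq_\tau$ on such pairs.

Lemma 10 now gives orders satisfying items 1–3. For all-flat and all-raised tracks, item 4 follows from Observation 5. Any other track has a time $\tau\in(0,1)$. A down-set with largest element $P_0$ lies between the two sets of Lemma 15, so it is $O(\Delta(n))$-balanced as well. ∎

## 5 A lower bound in all dimensions

We use the leaf-counting idea of [2]. That paper considers rays from one point. In a CDS we can also average over the starting point, and so find a small region in which many different trees are simultaneously well behaved. The final step is the reduction to (Sch) used in [6, 9].

*Proof of Theorem 7.* Let $m$ be large, $N=m^4$ and $E=\max\{1,E(4N)\}$. It suffices to prove that $E=\Omega(\log m)$, so we may assume $E\le\log N$.

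Let $\Pi$ be the lattice plane spanned by $e_1,e_2$. For $p\in\Pi$, the segments from $p$ to the quadrant $p+\mathbb N^2$ form a tree in $\Pi$. The *level* of $q$ in this tree is $\|q-p\|_1$.

**There are few leaves.** Points on the two boundary rays are not leaves. So by monotonicity, any prolongation beyond a leaf exits $\Pi$ at once and never returns.

Prolong the segment to each leaf with level in $[N,2N]$ until it has length $4N$. Different leaves give different endpoints. The leaf is within $E$ of a point at least an eighth of the way along the Euclidean segment, so the endpoint is within $8E$ of $\Pi$. There are $O(NE^{d-2})$ such endpoints, and hence at most that many leaves.

**There are few breaks.** A *break* is a pair of neighbouring points on one level whose segments from $p$ have different last steps. Along a level, breaks alternate between two kinds. In one, the two points have a common parent. In the other, their parents enclose a leaf. So the levels in $(N,2N]$ contain $O(NE^{d-2})$ breaks.

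Call a point $z$ of the quadrant *bad for $p$* if its level is in $[5N/4,7N/4]$ and a break lies within $\ell_1$-distance $m$ of it. Each $p$ has $O(m^2NE^{d-2})=o(N^2/m)$ bad points. By averaging over a large square of $\Pi$, some $z$ is bad for only $o(N^2/m)$ points $p$.

For each $j\in\{1,\dots,m-1\}$, there are $\Omega(N^2/m)$ points $p$ with
$$z-p=\ell\,(\alpha,1-\alpha),\qquad \ell\in[5N/4,7N/4],\qquad|\alpha-j/m|\le1/(2m).$$
Choose one of them, $p_j$, for which $z$ is not bad. Within distance $m$ of $z$, the last step of $R(p_j,q)$ then depends only on $q_1+q_2$.

**A chain of balanced sets.** Let $S_j\subseteq\{1,\dots,m\}$ record which of the last $m$ steps of $R(p_j,z)$ are equal to $e_1$. Put $S_0=\emptyset$ and $S_m=\{1,\dots,m\}$. The error bound gives
$$|S_j\cap[1,l]|=jl/m+O(E)\qquad(1\le l\le m).$$

Suppose that $S_j$ and $S_{j'}$ are not nested. Then their symmetric difference has two consecutive elements $l<l'$ that belong to different sets. Let $q$ be the point that $R(p_j,z)$ reaches with the step numbered $l'$. The last $l'-l+1$ steps of $R(p_j,q)$ and of $R(p_{j'},q)$ form two different segments with the same endpoints, which is impossible.

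So the sets $S_j$ form a chain. Rank $1,\dots,m$ so that every $S_j$ is an initial segment, and let $x_l$ be the rank of $l$ divided by $m$. Each set $\{l:x_l<\alpha\}$ lies between two sets $S_j$ with $j=\alpha m+O(E)$. Its intersection with $[1,l]$ therefore has size $\alpha l+O(E)$. By (Sch), $E=\Omega(\log m)$. ∎

## 6 Conclusions

The optimal error of a CDS in $\mathbb Z^3$ lies between $\Omega(\log n)$ and $O(\log^2n\,(\log\log n)^2)$. The extra factor in our upper bound is the multiplicity $r_i$, which we need to make the pauses in Lemma 11 summable. We do not know whether it can be removed.

For $d\ge4$, it remains open whether sublinear error is possible. Our gluing does not extend directly. Around a coordinate ray there are $2^{d-1}$ orthants and $2(d-1)$ types, and each orthant would have to own at least one of them. There are enough types only when $d\le3$. This is an obstacle for our method, and not a proof of impossibility.

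## A Proofs omitted from the main document

### Proof of Lemma 10

We use induction on the length of the track. Let $P,Q$ be its ends. The two maximal proper subtracks are already ordered, and their orders agree on the interior. It remains to compare $P$ with $Q$.

If some interior slot $V$ has $P<V<Q$, set $P<Q$. If some interior slot $V'$ has $Q<V'<P$, set $Q<P$. These cannot both happen, since they would give $V'<P<V$ and $V<Q<V'$. If neither happens, follow the given strict inequality between $P$ and $Q$ if there is one, and otherwise choose arbitrarily. No triple is cyclic, so we obtain a total order.

Suppose that we set $P<Q$ because $P<V<Q$, while a given preorder has $Q\prec P$. The track carrying that preorder contains $V$, so $Q\prec V$ or $V\prec P$. Either inequality contradicts the induction hypothesis. The other forced case is symmetric. ∎

### Proof of Lemma 15

We first bound sums over labels.

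**Lemma 16.** *Suppose that $h:\mathbb Z\to\mathbb R$ has sum at most $A\log\ell$ in absolute value over any $\ell$ consecutive integers. Then the sum of $h$ over the labels of consecutive $i$-intervals, of total length at most $n$, is $O(A\,\Delta(n)/r_i)$.*

*Proof.* Let $U$ be the union of the intervals. For $l\ge i$, let $U_l$ be the union of the $l$-intervals contained in $U$. It is empty when $2^l>n$.

Divide the indices $l\ge i$ into maximal ranges $[l_1,l_2]$ on which $r_l$ is constant. The set $U_{l_1}\setminus U_{l_2+1}$ is covered by two $(l_2+1)$-intervals, so it consists of at most six pieces on which $Z_{l_1}$ is monotone.

On each piece, the labels of the $i$-intervals cover a range of consecutive integers exactly $r_{l_1}/r_i$ times. So $U_{l_1}\setminus U_{l_2+1}$ contributes $O(A(r_{l_1}/r_i)\log n)$. The numbers $r_{l_1}$ are distinct powers of 3, and the largest relevant one is $O(\log n\,(\log\log n)^2)$. Summing the geometric series proves the lemma. ∎

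For Lemma 15, take the phase that contains $\tau$ other than as its right endpoint. Let $\Gamma$ be the group of $P_0$.

**The groups below $\Gamma$.** In a phase of Section 4.4, they form a down-set of $\rho$, so they are $O(\log n)$-balanced.

In a phase of Section 4.3 we have $\tau<1/N$. By (G1), every raised junction of the track is a multiple of $N$. So $y$ is constant on each block $[jN,(j+1)N)$, and a complete block contains exactly $B$ slots from each class of depth $4\nu$. Any run of consecutive slots consists of complete blocks and at most two partial blocks. By Observation 5, the groups below $\Gamma$ are again $O(\log n)$-balanced.

**The values in $\Gamma$.** Put $i^*=i$ in a phase of Section 4.3, and $i^*=\beta+m+2$ in phase $m$ of Section 4.4. In both cases, any $\ell$ consecutive slots of the track include $O(1+\ell/2^{i^*})$ slots of $\Gamma$.

Consider the slots of $\Gamma$ in an $i^*$-interval that the track crosses completely. We claim that the multiset of their pairs $(f,f')$ depends only on the label $z$ of the interval. In Section 4.3 this follows from the count in complete blocks.

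In Section 4.4, the interval consists of two or six $(i^*-1)$-intervals. Each of these contains every residue of $u$ modulo $2^{m+1}$ equally often. On each, $Y_m$ and $Y_{m+1}$ are constant, except possibly on the first and last $B/2$ slots. Those slots have $u\equiv0\pmod{2^{m+1}}$, and their values are determined by $Z_{i^*-1}$ and $Z_{i^*}$ at the corresponding endpoint. (For $m=0$, the function $Y_0$ depends only on $z$, because $4\mid8224$.) Reversing the direction of $Z_{i^*}$ merely mirrors the list of subintervals and endpoints. This proves the claim.

Write $z=2^{14}x+z_0$ with $0\le z_0<2^{14}$, and fix $z_0$. In each of the $O(r_{i^*})$ pairs, $f$ and $f'$ are integers plus terms $\{(c_1x+c_2)\omega\}$, or maxima of two such terms. Here $c_1$ is a bounded positive integer and $c_2$ does not depend on $x$. Thus $(1-s)f+sf'$ is a piecewise linear function of $\{x\omega\}$, with $O(1)$ pieces and positive slopes.

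It follows that the number of these slots below $P_0$ is $H_{z_0}(\{x\omega\})$, where $H_{z_0}$ is a sum of $O(r_{i^*})$ indicator functions of intervals. Including the slots tied with $P_0$ changes $H_{z_0}$ at only finitely many points. So the mean
$$\bar H=2^{-14}\sum_{z_0}\int_0^1H_{z_0}$$
is the same for both sets in the lemma.

**Summation.** By (K), the function $h(z)=H_{z_0}(\{x\omega\})-\bar H$ satisfies the hypothesis of Lemma 16 with $A=O(r_{i^*})$. Hence the complete $i^*$-intervals in any run deviate from density $\bar H/\Lambda_{i^*}$ by $O(\Delta(n))$ in total.

The run also has at most two partial intervals, each of some length $\ell\le\min\{n,\Lambda_{i^*}\}$. Each deviates by $O(1+\ell/2^{i^*})$. This is $O(1)$ if $n<2^{i^*}$, and $O(r_{i^*})=O(\Delta(n))$ otherwise. Adding the groups below $\Gamma$ completes the proof. ∎
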